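# The motivic Białynicki-Birula decomposition without projectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brosnan decomposed the Chow motive of a smooth projective variety with a $\mathbb G_m$-action into twisted motives of the fixed components. The proof uses a filtration by attracting cells, which a complete variety need not have. We treat all smooth complete varieties, over any field and with integral coefficients. The fixed components that are not recurrent under the flow split off as in the projective case. The complement is isomorphic to the motive of the recurrent components at each prime, as an ungraded motive. We deduce Brosnan's exact formula under hypotheses on the recurrent components alone. In particular, it holds integrally when the fixed points are isolated and rational, and it holds rationally in dimension at most four.

## 1. Introduction

Let $k$ be a field, $T=\mathbb G_m$, and $X$ a smooth complete $k$-scheme with a $T$-action. Let $Z=X^T=\coprod Z_i$ be the fixed locus. Let $a_i$ and $b_i$ be the numbers of positive and negative weights of the tangent bundle along $Z_i$.

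### Known results

For projective $X$, Brosnan [Br, §3] proved the isomorphism of integral Chow motives
$$M(X)\cong\bigoplus_i M(Z_i)(a_i).\tag{BB}$$
He built on work of Białynicki-Birula, Hesselink, Karpenko and Chernousov–Gille–Merkurjev [BB, He, Ka, CGM]. The rational version is due to del Baño [dB]. The formula has since been extended to oriented cohomology theories [NZ], Deligne–Mumford stacks [CS] and semi-projective varieties [HP].

All these proofs order the attracting cells so that their successive unions are closed. On a complete variety this can be impossible, because orbits can form cycles [Ju]. For finite $Z$, Gonzales and Lowen [GL] show that cycles are the only obstruction.

Without a filtration, the best general result I know is that the two sides of (BB) have the same class in $K_0$, after inverting the characteristic exponent (Lemma 6 below). This determines Betti numbers but gives no control of Chow groups. For example, it does not show that $\mathrm{CH}(X)$ is finitely generated when $Z$ is finite. Special classes, such as toric and linear varieties, can be treated by other stratifications [To].

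### New results

For a point $x$, put $x_0=\lim_{\tau\to0}\tau x$ and $x_\infty=\lim_{\tau\to\infty}\tau x$. For $z,z'\in Z(\bar k)$, write $z\to z'$ if $z=x_0$ and $z'=x_\infty$ for some non-fixed $x\in X(\bar k)$. A *chain* of length $m\ge 0$ is a sequence $z^0\to\dots\to z^m$.

Call $Z_i$ **transient** if the number of times a chain can visit $Z_i$ is bounded, and **recurrent** otherwise. If the cells admit a filtration, a chain visits each component at most once, so every component is transient. This is the case for projective $X$. A component with $a_i=0$ or $b_i=0$ is always transient, since it can occur only at an end of a chain. Put
$$N=\bigoplus_{Z_i\text{ recurrent}}M(Z_i)(a_i).$$

An *ungraded isomorphism* of motives is one given by correspondences that need not be homogeneous (see §2). A motive is *split* if it is a finite sum of Tate motives.

**Theorem A.** *For every smooth complete $X$, the closures of the graphs of the limit maps give an integral decomposition*
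$$M(X)\cong\Big(\bigoplus_{Z_i\text{ transient}}M(Z_i)(a_i)\Big)\oplus R .$$
*For every prime $p$, including the characteristic, there is an ungraded isomorphism $R\cong N$ with $\mathbb Z_{(p)}$-coefficients. With integral coefficients, each of $R$ and $N$ is a direct summand of a finite sum of Tate twists of the other.*

For projective $X$ we have $N=0$, hence $R=0$, and we recover Brosnan's theorem.

**Theorem B.** *Formula (BB) holds for a smooth complete $X$ in each of the following cases.*

1. *With $\mathbb Z$-coefficients, if every recurrent component has split motive. This includes the case where $Z$ is a finite set of rational points.*
2. *With $\mathbb Z/p^r$-coefficients, $p\ne\operatorname{char}k$, if every recurrent component has split motive over $\bar k$ and satisfies Rost nilpotence with these coefficients.*
3. *With $\mathbb Q$-coefficients, if every recurrent component has finite-dimensional motive in Kimura's sense.*
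4. *With $\mathbb Q$-coefficients, if $\dim X\le4$.*

Rost nilpotence means that endomorphisms of the motive which vanish over $\bar k$ are nilpotent. The hypothesis of (2) holds for projective homogeneous varieties over finite separable extensions of $k$ [CGM, Br, CM].

**Theorem C.** *For every smooth complete $X$ there are an integer $m\geq1$ and an integral ungraded isomorphism*
$$M(X)^{\oplus m}\cong M(Z)^{\oplus m}.$$
*In particular $\mathrm{CH}(X)^{\oplus m}\cong \mathrm{CH}(Z)^{\oplus m}$. One can take $m=1$ if, up to sign, all nonzero tangent weights are powers of one prime.*

**Corollary D.** *Each of the following holds for $X$ if and only if it holds for $Z$:*

- *the integral motive is split;*
- *the rational motive is finite-dimensional;*
- *the Chow groups are finitely generated;*
- *the Chow groups are torsion-free;*
- *for every field extension, the kernel of base change on the endomorphism ring of the motive is a nilpotent ideal.*

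*If $Z$ is a finite set of rational points, then $\mathrm{CH}_j(X)$ is free of rank $\#\{i:a_i=j\}$.*

Indeed, each listed property passes to twists, finite sums and summands. For the last one this is due to Gille; see [Ku, §2]. The final assertion follows from Theorem B(1).

I do not prove (BB) for arbitrary recurrent components, and I know no counterexample. A proof cannot simply use the classical map: §7 gives a threefold for which the cell closures do not induce a surjection on Chow groups.

### Method and credit

We replace the filtration by two facts. Every $T$-equivariant Chow motive is constant (Lemma 1). Also, $X$ and $X^{\mu_p}$ can be compared without inverting $p$ (Lemma 2). No resolution of singularities or alteration is used for Theorems A and C.

Lemma 1 is a nilpotent lifting argument of the kind used in [VY]. Lemma 2 is a form of the concentration theorem; compare [EG2, Bri, Ha, KR]. Descending through the fixed loci of the groups $\mu_{p^l}$ is a classical device in the topology of circle actions.

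## 2. Conventions and standard facts

**Motives.** Motives are built from smooth complete schemes. For $V$ of pure dimension $d$,
$$\operatorname{Hom}(M(V)(i),M(W)(j))=\mathrm{CH}_{d+i-j}(V\times W).$$
The *ungraded category* has the same objects, with morphism groups $\bigoplus_{j\in\mathbb Z}\operatorname{Hom}(P(j),Q)$. We say "over $\Lambda$" when morphism groups are tensored with a ring $\Lambda$.

**Equivariant motives.** Using the equivariant Chow groups of [EG1] in the same formula defines equivariant motives $M_T(V)$. We again add finite sums and images of projectors. Let $t$ be the first Chern class of the standard character. We use the localization sequence and the following facts [EG1, Bri]:

- $\mathrm{CH}^T_j(V)=0$ for $j>\dim V$;
- $\mathrm{CH}^T(V)/t\,\mathrm{CH}^T(V)=\mathrm{CH}(V)$;
- $\mathrm{CH}^T(V)=\mathrm{CH}(V)[t]$ if the action is trivial.

Write $\bar P$ for the ordinary motive underlying an equivariant motive $P$. An ordinary motive with trivial action is called *constant*. For constant $P$ and $Q$,
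$$\operatorname{Hom}_T(P,Q)=\bigoplus_{j\ge0}\operatorname{Hom}(P(j),Q)\,t^j.\tag{1}$$

For an integer $q\geq 1$, a **$q$-isomorphism** is an isomorphism in the category obtained by inverting $q$ and the maps $t:P\to P(1)$. In that category we use $t$ to suppress twists. By (1), a $q$-isomorphism of constant motives is the same as an ungraded isomorphism over $\mathbb Z[1/q]$.

**Torus actions.** The fixed locus of a subgroup scheme of $T$ in a smooth scheme is smooth, and its tangent spaces are the spaces of invariants [CGP, A.8.10]. A smooth separated $T$-scheme is covered by $T$-stable affine open sets [Su].

A function $f$ has weight $n$ if $f(\tau x)=\tau^nf(x)$. For a stable affine open $U$, let $U^+\subset U$ be cut out by the functions of negative weight, and $U^-$ by those of positive weight. Then $x_0\in U$ if and only if $x\in U^+$, and $x_\infty\in U$ if and only if $x\in U^-$. Also $U^+\cap U^-=U\cap Z$.

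It follows that the graphs
$$G_X^+=\{(x_0,x)\}\subset Z\times X,\qquad G_X^-=\{(x,x_\infty)\}\subset X\times Z$$
are locally closed. By [BB, He], they are Zariski locally trivial affine space bundles over $Z_i$, of ranks $a_i$ and $b_i$. At a fixed point, the tangent space of $U^+$ is the sum of the weight spaces of weight $\ge0$, and that of $U^-$ is the sum of those of weight $\le0$. None of this requires projectivity.

Throughout, $w$ is the product of the absolute values of the nonzero tangent weights along $Z$.

## 3. Constancy and concentration

**Lemma 1.** *Every equivariant motive $P$ is isomorphic to the constant motive $\bar P$.*

*Proof.* The map $\operatorname{Hom}_T(P,Q)\to\operatorname{Hom}(\bar P,\bar Q)$ is surjective with kernel $t\operatorname{Hom}_T(P(1),Q)$. Lift the identity of $\bar P$ to equivariant maps $P\to\bar P$ and $\bar P\to P$. Both composites have the form $1+tu$.

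For any equivariant motive $Q$, the group $\operatorname{Hom}_T(Q(m),Q)$ vanishes for large $m$, by dimension. Hence $tu$ is nilpotent and both composites are invertible. ∎

**Lemma 2.** *Let $p$ be a prime and $\iota:Y=X^{\mu_p}\hookrightarrow X$ the inclusion. Let $q$ be a multiple of the prime-to-$p$ part of $w$. Then $\iota_*$ and $\iota^*$ are $q$-isomorphisms between $M_T(Y)$ and $M_T(X)$.*

*Proof.* Identify the normal bundle $\mathcal N$ of $Y$ with the sum of the nontrivial $\mu_p$-eigenbundles of $TX|_Y$. Let $V$ be either $X\setminus Y$ or the complement of the zero section in $\mathcal N$. In both cases $V$ embeds equivariantly in the total space $TX$.

The stabilizer of a geometric point of $V$ is $\mu_n$ with $p\nmid n$. We claim that $n$ divides a nonzero weight, so that $n\mid q$.

Suppose not. Every component of $X^{\mu_n}$ is smooth, complete and $T$-stable. It therefore meets $Z$, and it has the same tangent space as $Z$ there. So $X^{\mu_n}=Z$ and $(TX)^{\mu_n}=TZ$. But $TZ$ is fixed by $T$, a contradiction.

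On a stable affine neighbourhood of such a point, the weights of the homogeneous functions not vanishing at the point generate $n\mathbb Z$. So $V$ is covered by finitely many stable open sets, say $m$ of them, each carrying a unit of weight $q$. The class $qt$ acts as zero on the equivariant Chow groups of any $T$-scheme over one of these sets. By the localization sequence and induction, $(qt)^m$ kills $\mathrm{CH}^T(W\times V)$ for every $T$-scheme $W$.

Take $V=X\setminus Y$ and $W=X$. Then $(qt)^m[\Delta_X]$ comes from $X\times Y$. So $\iota_*$ has a right inverse after inverting $q$ and $t$.

For the other choice of $V$ we have $\mathrm{CH}^T(V)=\mathrm{CH}^T(Y)/(e(\mathcal N))$. Thus the Euler class $e(\mathcal N)$ divides a power of $qt$. Since $\iota^*\iota_*$ is multiplication by $e(\mathcal N)$, it becomes invertible. Hence so do $\iota_*$ and $\iota^*$. ∎

## 4. Proof of Theorem A

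The next lemma is the familiar fact that orbits degenerate to chains. We prove it in the form we need.

**Lemma 3.** *If $(z,x)$ is a $\bar k$-point of the closure of $G_X^+$, there is a chain from $z$ to $x_0$. If $(x,z')$ is a $\bar k$-point of the closure of $G_X^-$, there is a chain from $x_\infty$ to $z'$.*

*Proof.* By symmetry it suffices to prove the first assertion, and we may assume $k=\bar k$. Let $K$ be an algebraic closure of $k((\pi))$, with valuation $v:K^\times\to\mathbb Q$. Choose $y\in X(K)$ such that $(y_0,y)$ specializes to $(z,x)$. For $s\in\mathbb Q$ choose $\pi_s\in K$ of valuation $s$, with $\pi_0=1$. Let $x(s)\in X(k)$ be the specialization of $\pi_sy$.

Fix a finite cover of $X$ by stable affine open sets $U$. We have $x(s)\in U$ exactly when $y\in U(K)$ and
$$v(f(y))+s\operatorname{wt}(f)\ge0\tag{2}$$
for all homogeneous $f\in\mathcal O(U)$. It suffices to test finitely many generators. So these $s$ form a closed interval $I_U$ with rational or infinite endpoints.

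The intervals $I_U$ cover $\mathbb Q$. We can therefore choose $0=s_0<\dots<s_m<s_{m+1}=\infty$ such that each $[s_l,s_{l+1}]\cap\mathbb Q$ lies in one $I_U$.

Work in that $U$. For $s_l<s<s_{l+1}$, inequality (2) is strict whenever $\operatorname{wt}(f)\neq0$. So $x(s)$ is a fixed point $z^l$, independent of $s$. At $s=s_l$ the inequality is strict for negative weights, so $x(s_l)_0=z^l$. Similarly $x(s_{l+1})_\infty=z^l$ for $l<m$.

On the last, unbounded interval, (2) forces $f(y)=0$ for all $f$ of negative weight. Hence $y_0$ lies in $U$ and specializes to $z^m$. Thus $z^m=z$, while $z^0=x_0$. The non-fixed points among $x(s_m),\dots,x(s_1)$ give the required chain. ∎

Fix a union $Z'$ of transient components. Let $Y$ be a smooth closed $T$-stable subscheme with $Z\subset Y\subset X$, and put
$$L_Y=\bigoplus_{Z_i\subset Z'}M_T(Z_i)(a_i(Y)).$$
The closures of $G_Y^+$ and $G_Y^-$ over $Z'$ define morphisms
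$$f_Y:L_Y\to M_T(Y),\qquad g_Y:M_T(Y)\to L_Y .$$
Let $\iota:Y\to X$ be the inclusion, and let $\mathcal N_Y^-$ be the negative weight part of $TY|_{Z'}$.

**Lemma 4.** *Let $e$ be multiplication by the Euler class of $\mathcal N_X^-/\mathcal N_Y^-$. If $e$ is an isomorphism, so is $g_Y\iota^*f_X$. The same holds for $q$-isomorphisms.*

*Proof.* The composite is the push-forward to $Z'\times Z'$ of the intersection product of
$$\overline{G_X^+}\times Z'\quad\text{and}\quad Z'\times\overline{G_Y^-}\quad\text{in } Z'\times X\times Z'.$$
Let $(z,x,z')$ be a $\bar k$-point of the intersection. By Lemma 3 there is a chain from $z$ through $x_0$ and $x_\infty$ to $z'$. It has positive length unless $z=x=z'$.

The graphs are open in their closures, and $U^+\cap U^-=U\cap Z$. So the small diagonal $\{(z,z,z)\}$ is open and closed in the intersection. Along it, both subschemes are smooth and their scheme-theoretic intersection is $Z'$. The quotient of the ambient tangent bundle by the sum of their tangent bundles is $\mathcal N_X^-/\mathcal N_Y^-$. By the excess intersection formula [Fu, §6.3], the small diagonal contributes $e$.

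Therefore $g_Y\iota^*f_X=e+c$, where $c$ is supported on a closed set $C\subset Z'\times Z'$ whose points are joined by chains of positive length.

The correspondence $e^{-1}$ is supported on the diagonal. Hence $(e^{-1}c)^m$ is supported on the $m$-fold composite of the relation $C$. A point of that composite gives a chain visiting $Z'$ at least $m+1$ times. By transience the composite is empty for large $m$. So $e^{-1}c$ is nilpotent and $e+c$ is invertible. ∎

*Proof of Theorem A.* Let $Z'$ be the union of all transient components of $X$. They remain transient in every $Y$ as above.

Apply Lemma 4 to the identity of $Y$, for which $e=1$. It shows that $g_Yf_Y$ is invertible, so
$$M_T(Y)=f_Y(L_Y)\oplus P_Y,\qquad P_Y=\ker g_Y .$$
Putting $R=\bar P_X$ gives the stated decomposition.

Fix a prime $p$. Let $q$ be the prime-to-$p$ part of $w$, and let $Y=X^{\mu_p}$. With respect to the decompositions above, write
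$$\iota^*=\begin{pmatrix}A&B\\ C&D\end{pmatrix}:L_X\oplus P_X\to L_Y\oplus P_Y,\qquad A=(g_Yf_Y)^{-1}g_Y\iota^*f_X .$$
By Lemma 2 this matrix is a $q$-isomorphism.

The weights of $\mathcal N_X^-/\mathcal N_Y^-$ are prime to $p$, so they divide $q$. On each component of $Z'$, the Euler class of this bundle is the product of the corresponding multiples of $t$, plus a nilpotent class. By Lemma 4, $A$ is a $q$-isomorphism. Hence so is the Schur complement
$$D-CA^{-1}B:P_X\to P_Y .$$
By Lemma 1, we obtain an ungraded isomorphism $\bar P_X\cong\bar P_Y$ over $\mathbb Z[1/q]$.

Now regard $Y$ as a scheme with an action of $T/\mu_p\cong T$. This divides its weights by $p$. It does not change its graphs, its chains or the ordinary motive $\bar P_Y$. Repeat the argument with the same $Z'$ and $q$.

After finitely many steps we reach $X^{\mu_{p^r}}=Z$, and $\bar P_Z=M(Z\setminus Z')$. This gives an ungraded isomorphism $R\cong N$ over $\mathbb Z[1/q]\subset\mathbb Z_{(p)}$.

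Finally, consider the integers $n$ such that $n\cdot\mathrm{id}_R$ factors through a finite sum of twists of $N$. They form an ideal. For each $p$, clear denominators in the isomorphism just constructed and in its inverse, and take the degree zero part of the composite. This shows that the ideal contains an integer prime to $p$. Hence it contains $1$. The same argument applies with $R$ and $N$ exchanged. ∎

## 5. Proof of Theorem C

We place the isomorphisms at different primes in one-parameter families that have a common member, and then glue them. In this section, morphisms of ordinary motives are ungraded.

Let $h(s)=\sum h_js^j$ be a Laurent polynomial of morphisms $P\to Q$. For $A\in \mathrm{GL}_m(\mathbb Z)$ put
$$h(A)=\sum h_j\otimes A^j:P^{\oplus m}\to Q^{\oplus m}.$$
This substitution respects composition.

**Lemma 5.** *Let $u(s)$ be an automorphism of $P$ over $\mathbb Q[s^{\pm1}]$ with $u(\ell)=1$, where $\ell$ is a nonzero integer. Let $p$ be a prime. There is $\nu$ such that, for all $m$ and all $A\in \mathrm{GL}_m(\mathbb Z)$ with $A\equiv\ell\pmod{p^\nu}$, the map $u(A)$ lifts to an automorphism of $P^{\oplus m}$ over $\mathbb Z_{(p)}$.*

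*Proof.* Write
$$u=1+p^{-e}(s-\ell)x,\qquad u^{-1}=1+p^{-e}(s-\ell)y,$$
with $x,y$ defined over $\mathbb Z_{(p)}[s^{\pm1}]$. The elements $p^e(x+y)+(s-\ell)xy$ and $p^e(x+y)+(s-\ell)yx$ vanish over $\mathbb Q$. So some power $p^{e'}$ kills them.

Take $\nu=2e+e'$ and write $A-\ell=p^\nu B$. Then $1+p^{\nu-e}Bx(A)$ and $1+p^{\nu-e}By(A)$ are mutually inverse, and the first lifts $u(A)$. ∎

**The families.** Fix an isomorphism $\theta_0:M(X)\to M_T(X)$ as in Lemma 1. Let $\rho(t):M(Z)\to M(X)$ be the equivariant push-forward followed by $\theta_0^{-1}$. By (1) it is a polynomial in $t$. Put $\rho=\rho(1)$.

Let $p$ be a prime and $q_p$ the prime-to-$p$ part of $w$. Let $X_l=X^{\mu_{p^l}}$, with the action of $T/\mu_{p^l}\cong T$. Choose $r\geq1$ with $X_r=Z$. For $0<l<r$ choose isomorphisms $\theta_l:M(X_l)\to M_T(X_l)$, and let $\theta_r=\mathrm{id}$.

Let $\varphi^*$ be restriction along the $p$-th power map $T\to T$. It sends $t$ to $pt$. The inclusions $\iota:X_{l+1}\to X_l$ give polynomials
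$$\alpha_l(t)=\theta_l^{-1}\circ\iota_*\circ\varphi^*(\theta_{l+1}):M(X_{l+1})\to M(X_l).$$
By Lemma 2 they are invertible over $\mathbb Z[1/q_p][t^{\pm1}]$. By functoriality of push-forward,
$$\rho(t)=\alpha_0(t)\,\alpha_1(pt)\cdots\alpha_{r-1}(p^{r-1}t).$$
Define
$$h_p(s)=\alpha_0(1)\,\alpha_1(s)\cdots\alpha_{r-1}(s^{r-1}).$$
Then $h_p(s)$ is invertible over $\mathbb Z[1/q_p][s^{\pm1}]$, and $h_p(p)=\rho$.

If $w$ is a power of $p$, then $h_p(1)$ is an integral isomorphism. This proves the assertion about $m=1$.

**Gluing.** Otherwise let $p_1,\dots,p_n$ be the primes dividing $w$. The map $\rho$ is invertible over $\mathbb Z[1/w]$. Put
$$u_i(s)=\rho^{-1}h_{p_i}(s),\qquad u_i'(s)=h_{p_i}(s)\rho^{-1}.$$
These are automorphisms over $\mathbb Z[1/w][s^{\pm1}]$, equal to $1$ at $s=p_i$. Choose one $\nu$ that works in Lemma 5 for every $u_i$ and $u_i'$ at every $p_j$ with $j\neq i$.

Choose $m$ with $p_i^m\equiv1\pmod{q_{p_i}^\nu}$ for all $i$. Reduction $\mathrm{SL}_m(\mathbb Z)\to \mathrm{SL}_m(\mathbb Z/d)$ is surjective for every $d$. So there are $A_i\in \mathrm{SL}_m(\mathbb Z)$ with $A_i\equiv p_i\pmod{q_{p_i}^\nu}$. Set
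$$F=\rho\,u_1(A_1)\cdots u_n(A_n):M(Z)^{\oplus m}\to M(X)^{\oplus m}.$$
This is an isomorphism over $\mathbb Z[1/w]$. For each $j$ we can rewrite it as
$$F=u'_1(A_1)\cdots u'_{j-1}(A_{j-1})\;h_{p_j}(A_j)\;u_{j+1}(A_{j+1})\cdots u_n(A_n).$$
The middle factor is an isomorphism over $\mathbb Z_{(p_j)}$, and Lemma 5 applies to the other factors. So $F_{\mathbb Q}$ lifts to an isomorphism $F_j$ over $\mathbb Z_{(p_j)}$.

The sequence
$$0\to\mathbb Z\to\mathbb Z[1/w]\oplus\bigoplus_j\mathbb Z_{(p_j)}\to\bigoplus_j\mathbb Q\to0,$$
whose second map takes differences, is exact and has flat terms. It stays exact after tensoring with any morphism group. Hence $F$ and the $F_j$ glue to an integral morphism, and so do their inverses. Injectivity of the first map shows that the two glued morphisms are mutually inverse. ∎

## 6. Proof of Theorem B

By Theorem A it suffices to show that $R\cong N$ as graded motives. We use the following known consequence of the theory of weight complexes.

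**Lemma 6.** *Suppose $k$ is perfect and its characteristic exponent is invertible in the coefficient ring. Then $R\oplus P\cong N\oplus P$ for some motive $P$.*

*Proof.* There is a ring homomorphism from the Grothendieck ring of varieties to the split Grothendieck ring of Chow motives. It sends a smooth complete $V$ to $[M(V)]$, and $\mathbb A^1$ to the class of the first Tate motive. This is due to Gillet–Soulé [GS] in characteristic zero. In general it follows from Bondarko's Chow weight structure [Bo] and Kelly's motives with compact support [Ke].

Partition each $Z_i$ into locally closed pieces, each lying in a stable affine open set and trivializing $G_X^+$. The attracting sets of these pieces partition $X$. Hence $[X]=\sum[Z_i][\mathbb A^{a_i}]$, and so $[R]=[N]$. ∎

Purely inseparable base change does not alter Chow groups once the characteristic exponent is inverted. So in cases (2)–(4) we may assume $k$ perfect.

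**Case (1).** By Theorem A, $R$ is a summand of a split motive. It is therefore split, since split motives form a category equivalent to that of graded free abelian groups of finite rank. By Lemma 6, applied over $\bar k$ with $\mathbb Q$-coefficients, $R$ and $N$ have the same $\ell$-adic Betti numbers. So $R\cong N$.

**Case (2).** For recurrent $Z_i$, the ring $\operatorname{End}M(Z_i)$ is finite modulo a nil ideal. Lifting idempotents shows that $N$ is a finite sum of motives $U$ with local endomorphism rings. Each $U_{\bar k}$ is split, and it is nonzero by Rost nilpotence. By Theorem A and the Krull–Schmidt theorem, $R$ is a finite sum of twists of such motives.

Fix such a $U$, or a twist of one, and let $D$ be the residue division ring of $\operatorname{End}U$. For any motive $A$, let $m_U(A)$ be the $D$-dimension of $\operatorname{Hom}(U,A)$ modulo the maps that are not split monomorphisms. This number is additive in $A$. If $m_U(A)\ge n$, then $U^{\oplus n}$ is a summand of $A$.

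The étale cohomology of $A_{\bar k}$ with $\mathbb Z/p^r$-coefficients is finite, and that of $U_{\bar k}$ is nonzero. So $m_U(A)$ is always finite. Lemma 6 now gives $m_U(R)=m_U(N)$ for every $U$, whence $R\cong N$.

**Case (3).** Finite-dimensional motives are closed under sums, summands, twists and duals, and they include the motives of curves. Their numerically trivial endomorphisms are nilpotent [Ki]. Numerical motives form a semisimple category with finite-dimensional morphism spaces [Ja].

It follows that two stably isomorphic finite-dimensional motives are isomorphic: cancel the extra summand numerically, then lift the isomorphism. By Theorem A, $R$ is finite-dimensional, so Lemma 6 gives $R\cong N$.

**Case (4).** A recurrent component has $a_i,b_i\ge1$, so it has codimension at least two. If $\dim X\leq3$, case (3) applies. Assume $X$ is connected of dimension four.

Let $S$ be the union of the recurrent surfaces; they have $a_i=b_i=1$. Let $\mathcal I$ be the ideal of morphisms that factor through a finite-dimensional motive. Then $N\cong M(S)(1)$ modulo $\mathcal I$.

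*Step 1: $\mathrm{CH}_0(R_F)=0$ for every field extension $F/k$.* All points $x$ of some dense open subset of $X$ have $x_\infty$ in one component $Z_i$. This component has $a_i=0$, so it is transient. A zero-cycle on the smooth scheme $X_F$ can be moved into that open set, and then along orbit closures into $(Z_i)_F$. So $f_X$ is surjective on zero-cycles. Its cokernel is $R$.

*Step 2: $R\cong N$ modulo $\mathcal I$.* A morphism $M(S)(j)\to R$ with $j\le0$ is a class of dimension $2+j$ on $S\times X$. It vanishes over the generic points of $S$, by Step 1 if $j=0$ and by dimension if $j<0$. It is therefore supported over a curve in $S$. With rational coefficients it factors through a twist of the motive of the normalization of that curve. So it lies in $\mathcal I$.

Transposition turns $g_X$ into the map $f_X$ for the inverse action. Hence $R^\vee(4)$ is isomorphic to the motive $R$ for that action. By duality, every morphism $R\to M(S)(j)$ with $j\ge2$ lies in $\mathcal I$.

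Theorem A provides maps $\alpha_j:M(S)(j)\to R$ and $\beta_j:R\to M(S)(j)$ with
$$\sum_j\alpha_j\beta_j\equiv\mathrm{id}_R,\qquad\sum_j(\beta_j\alpha_j)(-j)\equiv\mathrm{id}_{M(S)}\pmod{\mathcal I}.$$
Only the terms with $j=1$ survive modulo $\mathcal I$. So there are $u:N\to R$ and $v:R\to N$ with $1-vu$ and $1-uv$ in $\mathcal I$.

*Step 3: lifting.* Endomorphisms of a finite-dimensional motive are algebraic over $\mathbb Q$, by the facts recalled in case (3). If $yx$ is algebraic, so is $xy$. Hence every endomorphism in $\mathcal I$ is algebraic, and so are $vu$ and $uv$.

Take the Fitting decompositions $N=N_1\oplus N_0$ and $R=R_1\oplus R_0$. Here $vu$ and $uv$ are invertible on the first summands and nilpotent on the second. Then $u$ induces $N_1\cong R_1$.

On $N_0$, the map $1-vu$ is invertible and lies in $\mathcal I$. So $N_0$ is finite-dimensional, and likewise $R_0$. They are stably isomorphic by Lemma 6, hence isomorphic as in case (3). Thus $R\cong N$. ∎

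## 7. Two examples

**No filtration, but all components transient.** This is a variant of Hironaka's construction. Let $C_1,C_2\subset\mathbb P^2$ be a line and a smooth conic meeting transversally in two rational points $x,y$. Let $T$ act on the second factor of $\mathbb P^2\times\mathbb P^1$.

Over $\mathbb P^2\setminus\{y\}$, blow up $C_1\times0$ and then the strict transform of $C_2\times0$. Over $\mathbb P^2\setminus\{x\}$, use the opposite order. Glue the results.

The fixed components are two planes and copies of $C_1$ and $C_2$. An orbit runs from $C_2$ to $C_1$ over $x$, and another from $C_1$ to $C_2$ over $y$. So there is no filtration. However, every chain stays in one fibre over $\mathbb P^2$ and has length at most three. All components are transient, and Theorem A gives (BB) integrally.

**The classical map can fail.** Let $\zeta=e^{\pi\sqrt{-1}/3}$. In the lattice $\mathbb Z[\zeta]\oplus\mathbb Z$ put
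$$v=(0,1),\qquad u_i=(\zeta^i,1),\qquad d_i=(\zeta^i,-1)\qquad(i\in\mathbb Z/6).$$
Consider the 24 cones
$$\langle v,u_i,u_{i+1}\rangle,\quad\sigma_i=\langle u_i,u_{i+1},d_{i+2}\rangle,\quad\tau_i=\langle u_i,d_{i+1},d_{i+2}\rangle,\quad\langle-v,d_i,d_{i+1}\rangle .$$
Abstractly they form a triangulated sphere. The relations across its walls are
$$\begin{aligned}
u_{i-1}+u_{i+1}&=u_i+v, & d_{i-1}+d_{i+1}&=d_i-v,\\
v+d_{i+2}&=u_{i+1}-u_i, & -v+u_i&=d_{i+1}-d_{i+2},\\
u_{i+1}+d_{i+1}&=2u_i+2d_{i+2}, & u_{i-1}+d_{i+2}&=0 .
\end{aligned}$$

The cones containing the ray $v$ are unimodular. The relations then show that all the cones are unimodular, and that adjacent cones lie on opposite sides of their common wall. So the cones define a branched covering of the unit sphere. Its degree is one, since
$$v=-u_i+u_{i+1}-d_{i+2}=u_i-d_{i+1}+d_{i+2}\tag{3}$$
lies in no $\sigma_i$ or $\tau_i$. We obtain a smooth complete toric threefold $X$.

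Let $T$ act through $v$. Write $V(\cdot)$ for the orbit closure of a cone. The fixed components are the divisors $V(v)$ and $V(-v)$, and the points $p_i=V(\sigma_i)$ and $q_i=V(\tau_i)$.

By (3), the weights are $(-1,1,-1)$ at $p_i$ and $(1,-1,1)$ at $q_i$. The curves $C_i=V(u_i,d_{i+2})$ and $C_i'=V(u_i,d_{i+1})$ give chains $p_i\to q_i\to p_{i-1}$. So all twelve points are recurrent. Formula (BB) holds by Theorem B(1).

Now consider the map $\bigoplus M(Z_i)(a_i)\to M(X)$ given by the closure of all of $G_X^+$. Its image in $\mathrm{CH}_1(X)$ is generated by a general orbit closure, the curves in $V(-v)$, and the $C_i$.

Intersection with the six divisors $V(u_j)$ defines a homomorphism $\mathrm{CH}_1(X)\to\mathbb Z^6$. It kills the first two kinds of generators. By the last two wall relations, it sends $C_i$ to $e_{i+1}-2e_i$ and $C_i'$ to $e_{i-1}$. In particular it is surjective. So the cokernel of the classical map on $\mathrm{CH}_1$ surjects onto
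$$\mathbb Z^6/\langle e_{i+1}-2e_i\rangle\cong\mathbb Z/63 .$$
Thus the isomorphism of Theorem B(1) cannot in general be given by cell closures.
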